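# Monadic second-order transitive-closure logic on unordered graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Monadic second-order logic with a transitive-closure operator over tuples of sets, MSO(TC), captures nondeterministic linear space on strings. We determine its expressive power on all finite graphs, without an order. Let $s_c(G)$ be the logarithm of the number of non-isomorphic expansions of $G$ by $c$ sets. A graph query is definable in MSO(TC) if and only if, for some $c$, a nondeterministic Turing machine decides it in space $O(s_c(G))$. This holds for every vocabulary of arity at most two. It follows that, on graphs, least fixpoint logic is contained in MSO(TC) exactly when $\mathrm{P}\subseteq\mathrm{NSPACE}(\sqrt N)$. We obtain a similar equivalence for fixpoint logic with counting, and show that MSO(TC) and order-invariant MSO are incomparable unless PSPACE equals NEXPTIME.

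## 1 Introduction

Second-order logic with transitive closure captures PSPACE on all finite structures [13]. No order on the input is needed, because the logic can quantify one. Its monadic fragment MSO(TC) has no such quantifier. A formula of MSO(TC) describes a computation whose memory is a fixed number of vertex sets. On an ordered graph with $n$ vertices these sets hold $\Theta(n)$ bits. On an unordered graph, a formula cannot distinguish two memory contents that differ by an automorphism.

Let $s_c(G)$ be the logarithm of the number of $c$-tuples of vertex sets of $G$, counted up to automorphism. It measures the memory that remains.

**Example 1.**

a. If $G$ has no edges, only cardinalities matter, and $s_c(G)=\Theta(\log n)$.

b. If $G$ is rigid, then $s_c(G)=cn$.

c. If $G$ consists of $\sqrt n$ disjoint cliques of size $\sqrt n$, then $s_c(G)=\Theta(\sqrt n\log n)$ for each $c\ge2$.

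It is not evident that this quantity bounds the logic from either side. A formula has to organise its sets into a work tape without an order. A machine with space $s_c(G)$ may be unable to store even one set, and is not told the automorphisms of its input.

Ferrarotti, Van den Bussche and Virtema [8] showed that MSO(TC) can count, and that it strictly contains order-invariant MSO over unary vocabularies. They asked which numeric predicates it defines, how it compares with fixpoint logic with and without counting, and how it compares with order-invariant MSO beyond unary vocabularies. We address these questions for *graphs*, by which we mean finite structures over any vocabulary of arity at most two. We prove the following.

1. A graph query is definable in MSO(TC) if and only if it is decidable in nondeterministic space $O(s_c)$ for some $c$ (Theorem 18). The machines are ordinary Turing machines that read adjacency matrices. In particular, the definable numeric predicates are exactly those in NL.

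2. On graphs, least fixpoint logic is contained in MSO(TC) if and only if $\mathrm P\subseteq\mathrm{NSPACE}(\sqrt N)$ (Theorem 20). Thus a separation on unordered graphs, as proposed in [8], is exactly as hard as one on ordered graphs. Fixpoint logic with counting is contained in MSO(TC) if and only if $\mathrm{DTIME}(2^{O(\sqrt N)})=\mathrm{NSPACE}(\sqrt N)$ (Theorem 21).

3. The inclusion of order-invariant MSO in MSO(TC) fails on graphs unless $\mathrm{PSPACE}=\mathrm{NEXPTIME}$. An unconditional proof that it fails would separate NL from NP (Theorem 22).

The closest earlier results are those of Abiteboul and Vianu [2] and Abiteboul, Vardi and Vianu [1]. They characterise fixpoint logics by relational machines, with resources measured in the number of types of tuples. Relational machines share the inability of those logics to distinguish certain non-isomorphic inputs. Our machines have no such restriction. Capturing results for ordinary machines are often obtained by defining ordered copies on a special class, such as trees [11] or graphs of bounded rank width [12]. Orders definable in MSO from set parameters are studied in [4].

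Both directions of our proof rest on a decomposition tree that can be recovered from a constant number of sets. Its construction borrows individualisation and splitting along majority adjacencies from graph isomorphism algorithms, in particular Zemlyachenko's valence reduction (see [3]) and the work of Corneil and Goldberg [5]. We compare subtrees in the manner of Lindell [16], and use vertices with nearly equal neighbourhoods as in [9].

Section 2 fixes notation. Section 3 constructs the decomposition, and Section 4 uses it to find enough automorphisms in small space. Section 5 proves the characterisation. Sections 6 and 7 treat fixpoint logics and order-invariant MSO, and Section 8 lists open questions.

## 2 Preliminaries

We refer to [6] for finite model theory. Vocabularies are finite and consist of unary and binary relation symbols. A graph $\mathfrak A$ has a finite nonempty domain $A$ of size $n$. A *query* is an isomorphism-closed class of graphs over one vocabulary. Machines receive the adjacency matrices of a graph, in an arbitrary vertex order, on a read-only tape. The letter $N$ denotes the length of an input string. Logarithms are binary, and constants may depend on the vocabulary.

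Write $t(x,y)$ for the atomic type of the pair $(x,y)$, including whether $x=y$. It determines $t(y,x)$. Let $T$ be the finite set of these types, with a fixed order.

The logic MSO(TC) extends MSO with formulas $[\mathrm{TC}_{\vec Z,\vec Z'}\theta](\vec U,\vec U')$, where the four tuples consist of element and set variables of matching sorts. Such a formula says that $\vec U'$ is reachable from $\vec U$ in one or more $\theta$-steps. These operators can be nested and negated.

**Definition 2.** A *$c$-colouring* of $\mathfrak A$ is a $c$-tuple of subsets of $A$. Let $o_c(\mathfrak A)$ be the number of orbits of $\mathrm{Aut}(\mathfrak A)$ on $c$-colourings, and put $s_c(\mathfrak A)=\log o_c(\mathfrak A)$. A query $Q$ is in $\mathrm{NSPACE}(s_c)$ if some nondeterministic Turing machine accepts exactly the encodings of members of $Q$, and every run on an encoding of any $\mathfrak A$ uses $O(s_c(\mathfrak A))$ work cells.

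The function $s_c$ is nondecreasing in $c$, and $\log(n+1)\le s_c\le cn$ for $c\geq1$. We use the following known results.

**Theorem 3** ([14, 15, 18])**.** *On ordered structures, first-order logic with transitive closure, FO(TC), captures NL. Nondeterministic space $O(S)$ is closed under complement whenever $S\ge\log N$ can be computed from the input within that space.*

**Theorem 4** ([8])**.** *The expressive power of MSO(TC) is unchanged if one adds counter variables ranging over $\{0,\dots,n\}$, which quantifiers and TC operators may bind, together with cardinalities of definable sets and all numeric predicates decidable in NL on unary inputs.*

From now on, *definable* means definable in MSO(TC). A *set program* is a nondeterministic program with a fixed number of registers for sets, elements and counters, all of whose steps are definable. One TC operator defines its input-output relation.

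## 3 Definable decompositions

### 3.1 Storing numbers in sums

A *weighting* of a partition of $A$ assigns an integer $w(K)$ with $|w(K)|\le6\sqrt{|K|}$ to each class $K$. We extend $w$ additively to unions of classes. To *cut* a partition with a set $S$ is to replace each class $K$ by the nonempty sets among $K\cap S$ and $K\setminus S$. The *size* of the cut is
$$e=\sum_K\min(|K\cap S|,|K\setminus S|).$$

**Lemma 5.** *After a cut with $S$ of size $e$, every weighting extends to a weighting of the new partition that preserves the weights of the old classes. The possible values of $w(S)$ include at least $\sqrt e+1$ consecutive integers.*

*Proof.* Suppose that $K$ is cut into parts of sizes $1\le a\le b$. The weight of the first part may be any integer in
$$[-6\sqrt a,\,6\sqrt a]\cap[w(K)-6\sqrt b,\,w(K)+6\sqrt b].$$
This interval has length at least $6(\sqrt a+\sqrt b-\sqrt{a+b})\ge3\sqrt a$, because $\sqrt{a+b}\le\sqrt b+\sqrt a/2$. Its largest and smallest integers therefore differ by at least $3\sqrt a-2\ge\sqrt a$.

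The choices for different classes are independent. Hence $w(S)$ ranges over an interval of integers whose endpoints differ by at least $\sum\sqrt a\ge\sqrt e$. ∎

After any sequence of cuts we can continue down to singletons. This gives a function $w:A\to\{-6,\dots,6\}$, which four sets can encode, and all previously chosen sums are preserved.

### 3.2 Decomposition trees

Let $V$ be a sequence of vertices and $C$ a nonempty set disjoint from it. The *profile* of a vertex $y$ is $\pi_V(y)=(t(v,y))_{v\in V}$. For $x\in C$ and a profile $\pi$ occurring in $C\setminus\{x\}$, let $g_x(\pi)$ be the most frequent value of $t(x,y)$ among the $y\in C\setminus\{x\}$ with that profile. Ties are broken by the order on $T$.

The digraph $H(V,C)$ on $C$ records the exceptions:
$$x\to y\quad\Longleftrightarrow\quad x\ne y\ \text{ and }\ t(x,y)\ne g_x(\pi_V(y)).$$
It does not depend on the order of $V$, and it is definable from the sets $V$ and $C$. Write $\deg(x;V,C)$ for the out-degree of $x$.

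**Definition 6.** A *decomposition tree* has root $(\emptyset,A)$, and each node $(V,C)$ is of one of three kinds.

- If $|C|=1$, it is a *leaf*.
- If $H(V,C)$ is not strongly connected, it is a *split node*. Its children are the pairs $(V,D)$ for the strong components $D$.
- Otherwise it is a *pivot node*. It has a chosen *pivot* $u\in C$, and children $(V,\{u\})$ and $(Vu,C\setminus\{u\})$.

The children of an inner node partition its set into at least two parts. We therefore identify a node with its set $C$, and the leaves with the vertices.

At a split node, let $h(x)$ be the largest number of arcs between different strong components on a walk starting at $x$. This *height* is constant on each child and decreases along arcs between children. Thus
$$t(x,y)=g_x(\pi_V(y))\quad\text{if $x,y$ lie in different children and }h(x)\le h(y).\tag{1}$$

**Lemma 7.** *Let $V'$ extend $V$ and let $x\in C'\subseteq C$. Then $\deg(x;V',C')\le\deg(x;V,C)$. The inequality is strict if $H(V,C)$ has an arc from $x$ to $C\setminus C'$.*

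*Proof.* The number $\deg(x;V',C')$ is the least number of errors made on $C'\setminus\{x\}$ by a function that predicts $t(x,y)$ from $\pi_{V'}(y)$. The majority function of $(V,C)$ gives one such prediction. Its errors are the out-neighbours of $x$ in $H(V,C)$ that lie in $C'$. ∎

The next proof stores with each pivot its degree at the node where it is chosen. Degrees decrease along a branch, so this number identifies the node. A large degree needs many bits, but it also produces a large cut in which to store them.

**Proposition 8.** *There are a constant $c_0$ and a definable property of $c_0$-colourings, called being good, such that every graph has a good colouring. From any good colouring, fixed formulas define the nodes and pivots of a decomposition tree.*

*Proof.* We first choose a tree, then encode it, and finally describe the decoding.

**Choosing the pivots.** Work from the root down. At a pivot node with no pivot node above it, choose any pivot. At any other pivot node $(V,C)$, let $(V^\circ,C^\circ)$ be the nearest pivot node above it. The digraph $H(V^\circ,C^\circ)$ is strongly connected and $C\subsetneq C^\circ$. So some $u\in C$ has an arc leaving $C$ in that digraph. Choose this $u$.

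For the pivot $u$ of $(V,C)$, put $d_u=\deg(u;V,C)$. Strong connectivity gives $d_u\ge1$, and Lemma 7 gives
$$d_u<\deg(u;V',C')\quad\text{for every pivot node $(V',C')$ strictly above $(V,C)$.}\tag{2}$$

**Encoding the degrees.** Let $u$ be the pivot of $(V,C)$. Let $\mathcal K_u$ be the partition of $C\setminus\{u\}$ by profiles over $V$, and put $N_\tau(u)=\{y\in A:t(u,y)=\tau\}$. A type other than the chosen majority type occupies at most half of a class. Hence
$$d_u\le\sum_{\tau\in T}\ \sum_{K\in\mathcal K_u}\min(|K\cap N_\tau(u)|,|K\setminus N_\tau(u)|).$$
Choose $\tau(u)$ for which the inner sum is at least $d_u/|T|$, and put $S_u=N_{\tau(u)}(u)$.

List the pivot nodes in depth-first preorder, visiting the children of a split node in order of nondecreasing height. Starting from the partition $\{A\}$, cut with the sets $S_u$ in this order.

If $v$ precedes $u$, then $S_v$ cuts no class of $\mathcal K_u$. This is immediate when $v\in V$. Otherwise the two pivot nodes lie below different children of a split node, and the child containing $v$ has height at most that of the child containing $C$. By (1), $t(v,y)$ for $y\in C$ depends only on an initial segment of $\pi_V(y)$.

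So when $u$ is reached, each member of $\mathcal K_u$ lies within one current class. The cut with $S_u$ therefore has size $e\ge d_u/|T|$, and in particular $e\geq1$. Put
$$j=\lfloor\log(\sqrt e+1)\rfloor\ge1,\qquad b=4+\lceil\log|T|\rceil.$$
By Lemma 5 we may prescribe $w(S_u)$ modulo $2^j$. Moreover $d_u\le|T|e<|T|\,4^{j+1}\le2^{bj}$.

Maintain $b+1$ weightings $w_0,\dots,w_b$, initially zero. At this cut, arrange that $w_0(S_u)\equiv2^{j-1}\pmod{2^j}$, and that the residues of $w_1(S_u),\dots,w_b(S_u)$ are the digits of $d_u$ in base $2^j$. At the end, extend all weightings to singletons. The colouring records these functions, the set of pivots, and the map $\tau$. This takes a constant number $c_0$ of sets.

**Decoding.** Given any $c_0$-colouring and a vertex $u$ marked as a pivot, we can define $S_u$ and the sums $w_i(S_u)$. Recover $j$ as one more than the exponent of $2$ in $w_0(S_u)$, and read the digits to obtain a number $\lambda(u)$. Leave $\lambda(u)$ undefined if $u$ is unmarked, if $w_0(S_u)=0$, or if the result exceeds $n$. By Theorem 4, $\lambda$ is definable.

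A set program walks down from $(\emptyset,A)$ following Definition 6, keeping $V$ and $C$ as sets. At a pivot node it takes as pivot a vertex $u\in C$ with $\lambda(u)=\deg(u;V,C)$. Call the colouring *good* if there is exactly one such vertex at every reachable pivot node. This property is definable, and for a good colouring the program defines a decomposition tree.

In the colouring constructed above, $\lambda(u)=d_u$ for every pivot $u$. At a pivot node the chosen pivot passes the test. Every other marked vertex of the node is the pivot of a proper descendant, and fails the test by (2). So this colouring is good. ∎

### 3.3 Labels and ordered copies

Fix a good colouring $\chi$ and its tree. The *record* of $x$ at an inner node $(V,C)$ containing it is $t(u,x)$ if the node has pivot $u$. At a split node it is $(h(x),\pi_V(x),g_x)$. The *label* of the leaf $x$ is $t(x,x)$ followed by its records from the root down. Labels are built from numbers and types and contain no vertices.

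Let $W$ be the group of label-preserving automorphisms of the tree, acting on $A$.

**Lemma 9.** *We have $\mathrm{Aut}(\mathfrak A,\chi)\subseteq W\subseteq\mathrm{Aut}(\mathfrak A)$. Moreover, a linear order on the labels is definable from $\chi$.*

*Proof.* The first inclusion holds because the labelled tree is determined by $(\mathfrak A,\chi)$.

For the second, $t(x,y)$ is determined by the labels of $x$ and $y$ and the depth of their lowest common ancestor. If that ancestor is a split node, use (1). If it is a pivot node, the two records show which vertex is the pivot, and the record of the other vertex gives the type.

Depths, heights and the $i$th pivot above a node are definable. So profiles, even at different nodes, can be compared lexicographically. View $g_x$ as a set of pairs of a profile and a type, each represented by a vertex of $C\setminus\{x\}$. Compare two such sets at the least pair in their symmetric difference. Records, and then labels, can now be compared lexicographically. ∎

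**Proposition 10.** *For each $c$ there are formulas that, from a good colouring $\chi$ and any $c$-colouring $Y$, define an isomorphic copy of $(\mathfrak A,Y)$ on the counter values $\{0,\dots,n-1\}$.*

*Proof.* Append to each label the colour of its vertex under $Y$. Order the isomorphism types of labelled subtrees recursively. Leaves come first, ordered by label. To compare two inner nodes, cancel pairs of isomorphic children, one from each side, for as long as possible. If nothing remains, the nodes are isomorphic. Otherwise the side with the least remaining child is smaller. This is a lexicographic comparison of multiplicities, so it is a linear order on types.

A set program can carry out this comparison for two disjoint nodes. Cancellation takes two nested loops over the children. So does the test of whether some remaining child on the left is smaller than all remaining children on the right. The loops choose children nondeterministically and mark those already tried or cancelled. Their order does not affect the result.

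Suppose that a call on $(C,C')$ waits for a call on children $(D,D')$. Its state consists of a bounded number of bits per child and a control state. Store it as a colouring of the nonempty sets $C\setminus D$ and $C'\setminus D'$. Each vertex there carries the bits of the child containing it, the bits of $D$ and $D'$, and the control state. Different waiting calls use disjoint sets, so a fixed number of registers holds the entire stack. On return, $C$ and $C'$ are recovered as the parents of $D$ and $D'$. Thus the comparison of siblings is definable.

A *sorted numbering* is obtained by sorting the children of every node, breaking ties arbitrarily, and numbering the leaves from left to right. Two sorted numberings differ by a label-preserving tree automorphism. By Lemma 9 they give the same copy of $(\mathfrak A,Y)$.

It remains to define the statement that some sorted numbering assigns $i$ to $x$ and $j$ to $y$. A set program descends to $x$ and $y$ with one counter for each. On entering a child $D$, it adds the total size of the siblings smaller than $D$. It also adds $a|D|$ for a guessed $a$ with $0\le a<q$, where $q$ is the number of children isomorphic to $D$. The two guesses must agree while the paths coincide, and must differ if the paths separate into isomorphic siblings. The possible final counter values are exactly the required pairs $(i,j)$. The relations of the copy are now defined by quantifying over $x$ and $y$. ∎

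## 4 Finding symmetry in small space

A machine with space $s_c$ cannot in general store a good colouring. We instead describe a group of automorphisms that it can find directly. The decomposition is used only to prove that this group is large enough.

Fix an integer $\kappa\ge5$. Constants in this section may depend on $\kappa$.

### 4.1 Flowers

**Definition 11.** A *swap* between disjoint sets $P,P'$ is an automorphism of order two that exchanges them and fixes all other vertices. A *flower* is a family of $q\ge2$ disjoint nonempty sets $P_1,\dots,P_q$, its *petals*, such that $P_1$ admits a swap with every other petal.

Choose one such swap for each of $P_2,\dots,P_q$. These generate a copy of $\mathrm{Sym}(q)$, whose transpositions $\sigma_{ij}$ are swaps between $P_i$ and $P_j$. Each vertex $x$ of the flower has one *copy* $x_i$ in each $P_i$.

Distinct vertices $x,y\in P_i$ are *linked* if $t(x,y)\ne t(x,y_j)$ for $j\ne i$. The choice of $j$ is immaterial. The relation is symmetric because $t(x,y_j)=t(x_j,y)$. A flower with petals of size $p$ is *large* if $q\ge\kappa p^2$ and the links connect each petal.

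Put $\delta(x,z)=|\{y:t(x,y)\ne t(z,y)\}|$. Let $G_p$ be the digraph on $A$ with an arc from $x$ to $y$ when
$$\bigl|\{z:\delta(x,z)\le2p\text{ and }t(z,y)=t(x,y)\}\bigr|\le p.$$

**Lemma 12.** *Let $x$ lie in a flower with $q\ge\kappa p^2$ petals of size $p$. Its out-neighbours in $G_p$ are exactly $x$ and the vertices linked to $x$.*

*Proof.* Say $x\in P_1$, and note that $q\ge2p+3$. For $y=x$, only $z=x$ is counted.

Let $y$ be linked to $x$, and let $z\notin P_1$ satisfy $t(z,y)=t(x,y)$. For every $j\ne1$ with $z\notin P_j$,
$$t(z,y_j)=t(z,y)=t(x,y)\ne t(x,y_j).$$
So $\delta(x,z)\ge q-2>2p$. Only vertices of $P_1$ are counted, and the arc is present.

For any other $y$, at least $q-1>p$ copies $x_j$ satisfy $t(x_j,y)=t(x,y)$. The only possible exception is a copy in the same petal as $y$. All copies have $\delta(x,x_j)\le2p$, so the arc is absent. ∎

In such a flower the links therefore do not depend on the chosen swaps. Each petal of a large flower is a strong component of $G_p$. In particular, an automorphism maps it either to itself or to a set disjoint from it.

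**Lemma 13.** *Let $\mathcal F$ and $\mathcal G$ be large flowers with petal sizes $p\le r$, respectively. If a petal $Q\in\mathcal G$ meets $\bigcup\mathcal F$, then $Q\in\mathcal F$ or $\bigcup\mathcal F\subseteq Q$.*

*Proof.* Suppose that a swap $\sigma_{ij}$ of $\mathcal F$ does not preserve $Q$. It then moves every vertex of $Q$, so $Q\subseteq P_i\cup P_j$. Say $Q$ meets $P_i$. For $l\notin\{i,j\}$, the swap $\sigma_{il}$ does not preserve $Q$ either, so $Q\subseteq P_i\cup P_l$. Thus $Q\subseteq P_i$, and $p\le r$ gives $Q=P_i$.

Otherwise membership in $Q$ is the same for all $\mathcal F$-copies of a vertex. By connectivity, it suffices to show that if $x\in Q\cap P_1$ is linked in $\mathcal F$ to $y$, then $y\in Q$.

Suppose not. Then $y_2\notin Q$ as well. Choose a petal $Q^*\ne Q$ of $\mathcal G$ disjoint from $P_1\cup P_2$. A swap of $Q$ and $Q^*$ fixes $y$ and $y_2$ and sends $x$ to some $x^*$. Hence
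$$t(x^*,y)=t(x,y)\ne t(x,y_2)=t(x^*,y_2).$$
This is impossible, because $\sigma_{12}$ fixes $x^*$ and sends $y$ to $y_2$. ∎

A *maximal flower* is a large flower whose union is maximal under inclusion among the unions of large flowers. If two maximal flowers meet, they share a petal by Lemma 13. All their petals are then strong components of the same $G_p$, and together they form a large flower. So the two flowers are equal. Thus distinct maximal flowers have disjoint unions. Lemma 13 also shows that every large flower is a subfamily of a maximal flower or lies inside one petal of a maximal flower.

Write $\mathrm{Aut}(P)$ for the group of automorphisms of $\mathfrak A$ that fix every vertex outside $P$. Define
$$\Gamma=\prod_{\{P_1,\dots,P_q\}\text{ maximal}}\mathrm{Aut}(P_1)\wr\mathrm{Sym}(q)\ \subseteq\ \mathrm{Aut}(\mathfrak A).$$
Here each factor is generated by the groups $\mathrm{Aut}(P_i)$ and the chosen swaps $\sigma_{ij}$.

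**Lemma 14.** *If $P,P'$ are petals of the same large flower, then $\Gamma$ contains $\mathrm{Aut}(P)$ and every swap between $P$ and $P'$.*

*Proof.* By the preceding remarks, only an arbitrary swap $\sigma$ between petals $P_i,P_j$ of a maximal flower needs attention. The automorphism $\rho=\sigma_{ij}\sigma$ preserves both petals and fixes all other vertices. Let $\rho_i$ agree with $\rho$ on $P_i$ and be the identity elsewhere.

Given vertices $a,b$, choose $l\ne i$ with $a,b\notin P_l$. The conjugate of $\rho$ by $\sigma_{jl}$, or $\rho$ itself if $l=j$, agrees with $\rho_i$ outside $P_l$. So $\rho_i$ preserves $t(a,b)$. Therefore $\rho_i\in\mathrm{Aut}(P_i)$ and $\rho_i^{-1}\rho\in\mathrm{Aut}(P_j)$, which gives $\sigma\in\Gamma$. ∎

### 4.2 Flowers account for enough symmetry

Let $M_c$ be the number of orbits of $\Gamma$ on $c$-colourings.

**Proposition 15.** *There is a constant $c_1\geq 1$ such that every graph has a $c_1$-colouring $\xi$ with $\mathrm{Aut}(\mathfrak A,\xi)\subseteq\Gamma$. Consequently $M_c\le o_{c+c_1}(\mathfrak A)$ for all $c$.*

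*Proof.* Take a good colouring $\chi$ and its labelled tree. Group the children of each node into *families* of isomorphic labelled subtrees. Call a family with $q$ members of size $p$ *big* if $q\ge\kappa p^2$.

A big family is a large flower. Indeed, isomorphisms between its members give swaps in $W$. Its parent $(V,C)$ is a split node, and its members are strong components of equal height. Let $x\to y$ be an arc of $H(V,C)$ within one member, and let $y'$ be a copy of $y$ in another. Then $y$ and $y'$ have the same profile, and (1) gives
$$t(x,y')=g_x(\pi_V(y))\ne t(x,y).$$
So every arc within a member is a link, and the links connect the member.

Call a node *exposed* if neither it nor any ancestor belongs to a big family. Fix $m$ with $2^{m-4}\ge2\kappa$. We construct $m$ weightings such that distinct exposed members of a family receive distinct weight vectors.

Proceed from the root down, starting with $\{A\}$. At an exposed inner node, first cut its set into the unions of the families of its children. For each family $D_1,\dots,D_q$ that is not big, cut off $D_1,\dots,D_{q-1}$ in turn. Each such cut has size $p=|D_1|$. Lemma 5 offers at least
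$$(\sqrt p+1)^m\ge2^{m-4}p^2>2q$$
choices for the weight vector of $D_i$. Choose it different from the earlier vectors of the family. At the last cut, also make the remaining vector, that of $D_q$, different from all the others. These conditions exclude at most $2q$ choices.

Let $\xi$ consist of $\chi$ and the resulting weight functions, and let $\alpha\in\mathrm{Aut}(\mathfrak A,\xi)$. Then $\alpha\in W$, and by induction from the root it preserves every exposed node. The set $A$ is partitioned into the exposed leaves and the members of big families with an exposed parent. The map $\alpha$ fixes the former and permutes the latter within their families.

After multiplying by swaps from $W$, we obtain an element of $W$ that preserves each of these members. It is the product of its restrictions to the members. Each restriction, extended by the identity, is again in $W$ and hence is an automorphism. By Lemma 14, all these factors and swaps lie in $\Gamma$. So $\alpha\in\Gamma$.

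Finally, if $Y$ and $Y'$ lie in different $\Gamma$-orbits, then $(\mathfrak A,\xi,Y)$ and $(\mathfrak A,\xi,Y')$ are not isomorphic. This gives the inequality. ∎

Below, a *computation* is deterministic except for calls to NL predicates about the input. By Theorem 3, a nondeterministic machine can guess and verify the answer to each such call.

**Lemma 16.** *The petal size $p$ of any large flower satisfies $p^2\le s_2(\mathfrak A)$. The petals of large flowers, and the maximal flowers with a choice of swaps, can be computed in space $O(s_2(\mathfrak A))$.*

*Proof.* The digraph $G_p$ is computable in logarithmic space, and its strong components in NL. Call $p$ *relevant* if $G_p$ has at least $\kappa p^2$ strong components of size $p$. The petal size of a large flower is relevant.

Let $p$ be relevant. A $2$-colouring gives each of these components a pair of cardinalities in $\{0,\dots,p\}^2$. The set of pairs that occur is invariant under automorphisms. Since $\kappa p^2\ge(p+1)^2$, every nonempty set of pairs can occur. Hence $o_2\ge2^{(p+1)^2}-1\ge2^{p^2}$.

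The machine considers only relevant $p$. It names a component by its first vertex in the input order, and a bijection between two components by a permutation of $\{1,\dots,p\}$. It can therefore search for swaps in space $O(p^2+\log n)$.

For a component $P$ of size $p$, let $\mathcal F(P)$ consist of $P$ and all components of $G_p$ that admit a swap with $P$. Within the same space, the machine tests whether $\mathcal F(P)$ is a large flower. Every large flower is a subfamily of a large $\mathcal F(P)$. The maximal flowers are found by comparing the unions of these families, recomputing membership when needed. ∎

## 5 The expressive power of MSO(TC)

Take $\kappa=5$. We first show that colourings can be stored economically up to $\Gamma$.

**Lemma 17.** *For fixed $c\geq1$, the $\Gamma$-orbits of $c$-colourings have distinct codes of length $O(\log M_c)$. In space $O(s_{c+c_1})$ one can*

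a. *compute such a bound on the length, and recognise the codes;*

b. *compute, from a code and a vertex, the colour of that vertex in a fixed representative of the orbit;*

c. *compute the code of a colouring given by a subroutine.*

*Proof.* Consider a maximal flower with $q$ petals of size $p$. The chosen swaps transport a colouring of any petal to the first petal $P_1$. Call its $\mathrm{Aut}(P_1)$-orbit its *shape*. Let $a\ge2$ be the number of shapes, and number them by their lexicographically least representatives. Exhaustive search converts between colourings of petals, numbers of shapes and representatives in space $O(p^2+\log n)$.

A $\Gamma$-orbit is specified by the colours of the $f$ vertices outside the maximal flowers, and by a multiset of $q$ shapes for each maximal flower. Thus
$$M_c=2^{cf}\prod_{\text{maximal flowers}}\binom{q+a-1}{q}.\tag{3}$$

Represent a multiset by a word with $q$ stars and $a-1$ bars. Put $\ell=q+a-1$ and $m=\min(q,a-1)$, so that $1\le m\le\ell/2$. Encode the $m$ positions of the rarer symbol, taking stars in a tie, by their successive differences in self-delimiting binary. By concavity of the logarithm, this takes $O(m\log(2\ell/m))$ bits. That is $O(\log\binom\ell m)$, because $\binom\ell m\ge(\ell/m)^m\ge2^m$.

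Concatenate these strings and the $cf$ remaining bits in input order. By (3), the total length is $O(\log M_c)$. Summing the explicit bounds and parsing the strings gives (a). For (b), assign the shapes in increasing order to the petals in input order, using least representatives. For (c), count the petals of each shape. The space bound follows from Proposition 15 and Lemma 16. ∎

**Theorem 18.** *A graph query is definable in MSO(TC) if and only if it belongs to $\mathrm{NSPACE}(s_c)$ for some $c\geq1$.*

*Proof.* **From machines to formulas.** Suppose that a machine decides $Q$ in space $d\cdot s_c$. Fix a good colouring $\chi$. Compare two $c$-colourings by comparing their ordered copies from Proposition 10 lexicographically. This is a definable linear preorder. Equivalent colourings give isomorphic expansions, so its quotient is a linear order $L$ with
$$|L|\ge o_c(\mathfrak A)>n.$$

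A set program can step through $L$ while increasing a counter. This identifies the first $n$ points of $L$ with $0,\dots,n-1$. Place the ordered copy of $\mathfrak A$ on these points. We have defined an ordered structure with domain $L$.

Running the machine on the copy, and aborting runs that exceed $d\log|L|$ cells, is an NL computation on this ordered structure. By Theorem 3, an FO(TC) sentence expresses acceptance. Replace its element variables by $c$-tuples of set variables, equality by the equivalence of the preorder, and its relations by their definitions. We obtain an MSO(TC) formula $\psi(\chi)$.

Since $\log|L|\ge s_c(\mathfrak A)$, no run is aborted. So for every good $\chi$, the formula $\psi(\chi)$ holds exactly when $\mathfrak A\in Q$. By Proposition 8, the sentence "some good $\chi$ satisfies $\psi(\chi)$" defines $Q$.

**From formulas to machines.** Let $\varphi$ be a sentence. Represent element variables by singleton sets, guarding quantifiers and TC steps accordingly, and rename bound variables apart. Let $c$ be the total number of variables. An assignment to all of them is a $c$-colouring, and the truth of a subformula depends only on its $\Gamma$-orbit.

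We show by induction that each subformula can be evaluated on a code in nondeterministic space $O(s_{c+c_1})$. By Lemma 17, we can compute the code that results from emptying a variable or copying one variable to another. Atomic formulas and singleton tests are evaluated on the representative. Disjunction is immediate. Negation follows from Theorem 3, using the explicit space bounds computed in Lemmas 16 and 17.

For $\exists X\,\theta$, guess a code that satisfies $\theta$. Check that it and the given code become equal when $X$ is emptied.

For $[\mathrm{TC}_{\vec Z,\vec Z'}\theta](\vec U,\vec U')$, first copy $\vec U$ to $\vec Z$ and empty $\vec Z'$. Then repeat the following step.

1. Guess a code $\beta$ that satisfies $\theta$.
2. Check that emptying $\vec Z'$ in $\beta$ gives the current code.
3. Obtain the next code from $\beta$ by copying $\vec Z'$ to $\vec Z$ and emptying $\vec Z'$.

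Accept if $\vec Z=\vec U'$ after at least one step.

An actual $\theta$-path yields such a run. Conversely, at each step of a run, some element of $\Gamma$ aligns the representative of $\beta$ with the actual current assignment on all variables except $\vec Z'$. Applying it gives an actual $\theta$-step with the same parameters and the same target $\vec U'$. Hence every accepting run lifts to a path.

Each subformula keeps a bounded number of codes, so the query defined by $\varphi$ is in $\mathrm{NSPACE}(s_{c+c_1})$. ∎

**Corollary 19.** *Over unary vocabularies, MSO(TC) captures NL. In particular, its definable numeric predicates are exactly those in NL. On rigid graphs with $n$ vertices, it captures nondeterministic space $O(n)$.*

*Proof.* Over a unary vocabulary, an expansion is determined up to isomorphism by a bounded number of cardinalities, so $s_c=\Theta(\log n)$. On rigid graphs, $s_c=cn$. The sentence constructed in Theorem 18 is correct on every graph on which the machine respects the bound $d\cdot s_c$. ∎

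## 6 MSO(TC) and fixpoint logics

Write LFP for least fixpoint logic and FPC for fixpoint logic with counting. We use three standard facts [6]. LFP captures P on ordered structures. Every LFP sentence is invariant under equivalence in the $k$-pebble game for some $k$. FPC defines only polynomial-time queries, and it expresses every polynomial-time property of relations on its ordered number sort.

An inclusion *on graphs* means inclusion over every vocabulary of arity at most two.

**Theorem 20.** *LFP is contained in MSO(TC) on graphs if and only if $\mathrm P\subseteq\mathrm{NSPACE}(\sqrt N)$.*

*Proof.* Assume the inclusion of logics, and let $L\in\mathrm P$. Encode a word of length $N$ in the adjacency matrix of an ordered digraph with $O(\sqrt N)$ vertices. The encodings of words in $L$ form an LFP query. On these graphs $s_c=O(\sqrt N)$, and each matrix entry is computable from the word in logarithmic space. Theorem 18 gives $L\in\mathrm{NSPACE}(\sqrt N)$.

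Conversely, assume $\mathrm P\subseteq\mathrm{NSPACE}(\sqrt N)$. Let $\varphi$ be an LFP sentence invariant under $k$-pebble equivalence. Use Section 4 with $\kappa=\max(5,k+1)$.

Deleting one petal of a large flower preserves $\varphi$. Indeed, at least $k$ petals remain. In the pebble game, Duplicator copies moves outside the flower, and inside it plays copies according to a matching of the pebbled petals.

Call a graph *reduced* if it has no large flower. If $\mathfrak B$ is reduced, its group $\Gamma$ is trivial, and Proposition 15 gives $s_{1+c_1}(\mathfrak B)\ge|B|$. By assumption, $\varphi$ can be evaluated in nondeterministic space $O(|B|)$. Consequently the query "$\mathfrak B$ is reduced and satisfies $\varphi$" lies in $\mathrm{NSPACE}(s_{1+c_1})$: first test whether $\mathfrak B$ is reduced by Lemma 16, and evaluate $\varphi$ only if it is. By Theorem 18 this query is definable.

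The property "$X$ is a petal of a large flower of $\mathfrak B$" is also definable, by Lemma 16, Theorem 18 and $s_2(\mathfrak B)\le s_2(\mathfrak B,X)$. Both definitions can be relativised to a set $B$. A set program starts with $B=A$, repeatedly deletes a petal of a large flower of the subgraph induced by $B$, and accepts if it reaches a reduced graph satisfying $\varphi$. This program defines the same query as $\varphi$. ∎

In particular, the inexpressibility in MSO(TC) of any LFP query on graphs would imply $\mathrm{NL}\ne\mathrm P$.

**Theorem 21.** *The following are equivalent.*

a. *FPC is contained in MSO(TC) on graphs.*

b. *Every polynomial-time graph query is definable in MSO(TC).*

c. $\mathrm{DTIME}(2^{O(\sqrt N)})=\mathrm{NSPACE}(\sqrt N)$.

*Proof.* Clearly (b) implies (a).

Assume (a), and let $L\in\mathrm{DTIME}(2^{O(\sqrt N)})$. Encode a word by an ordered digraph on $m=\Theta(\sqrt N)$ vertices, and add $2^m$ isolated, unordered vertices. FPC can copy the ordered part to its number sort and decide membership in $L$ there. These graphs satisfy
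$$o_c\le2^{cm}(2^m+1)^{2^c},$$
so $s_c=O(m)$. Their matrix entries are computable from the word in space $O(m)$. Theorem 18 gives $L\in\mathrm{NSPACE}(\sqrt N)$. The reverse inclusion in (c) always holds.

Assume (c). The *summary* of $\mathfrak A$ keeps the subgraph induced by the $f$ vertices outside maximal flowers and by two petals of each maximal flower. It also records these petals, the swap between them, and each number $q$ in binary. It determines $\mathfrak A$ up to isomorphism, since swaps move any pair of vertices into the retained part. Put
$$r=f+\sum_{\text{maximal flowers}}(2p+\lceil\log q\rceil).$$
The summary can be padded to length $\Theta(r^2)$, and $n\le2^r$.

For $c=1$ there are at least $p+1$ shapes, so each binomial coefficient in (3) is at least $\max(2^p,q)$. Hence $r=O(\log M_1)=O(s_{1+c_1})$.

Given a summary, a polynomial-time query can be decided in time $2^{O(r)}$ by rebuilding the graph. By (c), it can be decided from the summary in nondeterministic space $O(r)$. Lemma 16 lets us recompute each bit of the summary on demand. So the query is in $\mathrm{NSPACE}(s_{1+c_1})$, and Theorem 18 gives (b). ∎

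## 7 Order-invariant MSO on graphs

An MSO sentence with an auxiliary order symbol is *order-invariant* if its truth on each finite structure is the same for all linear orders. Order-invariant MSO coincides with MSO with modulo counting on graphs of bounded tree width [7], and is stronger in general [10].

The next proof uses graphs on which an order provides much more memory than $s_c$. The counters are in the style of those used on grids in [17].

**Theorem 22.** *If order-invariant MSO is contained in MSO(TC) on graphs, then $\mathrm{PSPACE}=\mathrm{NEXPTIME}$. If $\mathrm{NL}=\mathrm{NP}$, then the containment holds.*

*Proof.* Order-invariant MSO queries lie in the polynomial hierarchy. If $\mathrm{NL}=\mathrm{NP}$, that hierarchy equals NL, whose queries lie in $\mathrm{NSPACE}(s_1)$. Theorem 18 then gives the second statement.

For the first, fix a NEXPTIME-complete language $L$. By padding, we may assume that a one-tape nondeterministic machine accepts it in fewer than $2^\ell$ steps on inputs of length $\ell\geq2$. For a word $z$ of length $\ell$, the graph $\mathfrak A_z$ has three parts:

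- the ordered word model of $z$, whose elements we call *positions*;
- a set $I$ of $m=\lceil\log\ell\rceil$ indices, with a relation assigning distinct subsets of $I$ to distinct positions;
- $q=\ell\,4^\ell$ *cells*, which are the classes of an equivalence relation, with a relation mapping each cell bijectively onto $I$.

A first-order sentence $\alpha$ says that a graph has this form and no other tuples in its relations, allowing any nonempty $I$ and any number of cells. In a model of $\alpha$, every permutation of the cells is induced by an automorphism.

An auxiliary order sorts the cells by their least elements. A set $X$ of vertices assigns a subset of $I$ to every cell, and can thus name a position on every cell. Consider an MSO sentence $\beta$ that guesses the following.

1. An assignment of positions under which the cells, in order, run repeatedly through all positions from first to last. Each complete run is a *block*.
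2. Two bits on each cell, giving two $\ell$-bit coordinates on each block, and a tableau symbol on each block.
3. An initial segment of the blocks of row zero, with a second assignment of positions to their first cells. Successive columns of this segment receive successive positions, from the first position to the last.

Whether two cells carry the same position is first-order expressible through $I$. Hence so are equality and successor between the coordinates of any two blocks.

The sentence $\beta$ requires that no coordinate pair is repeated, that $(0,0)$ occurs, and that the pairs are closed under increasing either coordinate up to $2^\ell-1$. So every pair occurs exactly once. It further requires that the symbols form an accepting computation tableau. The transition rules are conditions on neighbouring coordinates, and item 3 is used to compare the first row with the input word.

The sentence $\beta$ uses the auxiliary order only through the order of the cells. In a model of $\alpha$, any two orders of the cells differ by an automorphism. Therefore $\alpha\wedge\beta$ is order-invariant. It holds in $\mathfrak A_z$ exactly when $z\in L$.

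Up to isomorphism, a $c$-colouring of $\mathfrak A_z$ is determined by its values on positions and indices and by the number of cells with each of the $2^{cm}$ colour patterns. Hence
$$s_c(\mathfrak A_z)\le c(\ell+m)+2^{cm}\log(q+1)=O(\ell^{c+1}).$$
The matrix entries of $\mathfrak A_z$ are computable from $z$ in polynomial space. If $\alpha\wedge\beta$ is equivalent to an MSO(TC) sentence, Theorem 18 puts $L$ in nondeterministic polynomial space, which equals PSPACE. ∎

MSO(TC) defines prime cardinality, whereas order-invariant MSO does not [8]. So the two logics are incomparable on graphs unless $\mathrm{PSPACE}=\mathrm{NEXPTIME}$.

## 8 Conclusion

On graphs, the absence of an order costs MSO(TC) exactly the memory that automorphisms identify. We leave three questions open.

1. Does Theorem 18 hold for relations of arity three or more? It applies to their incidence graphs, where sets of tuples may be quantified. We have not proved it for quantification over sets of elements only. The encoding in Proposition 8 relies on the exceptions of a vertex forming a set of vertices.

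2. Does deterministic transitive closure capture deterministic space $O(s_c)$ in the same sense? Our constructions use directed reachability and nondeterministic loops over siblings.

3. Is the containment of order-invariant MSO in MSO(TC) equivalent to a single collapse of complexity classes? Theorem 22 gives one necessary condition and one sufficient condition.
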